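\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm, fullpage, enumitem, tikz, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{claim}{Claim}

\setlist[enumerate]{label=\textup{(\alph*)}, itemsep=0pt}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\T}{^{\intercal}}
\DeclareMathOperator{\gain}{gain}
\DeclareMathOperator{\cost}{cost}

\title{A short proof of the median eigenvalue theorem\\ for subcubic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give a short, self-contained and computer-free proof of the theorem of Acharya, Jeter and Jiang that the Heawood graph is the only connected subcubic graph with a median eigenvalue outside $[-1,1]$.
\end{abstract}

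\section{Introduction}

Graphs in which every vertex has at most three neighbors are called \emph{subcubic}. They describe the carbon frameworks of conjugated molecules, and H\"uckel theory reads the energies of the two frontier orbitals off the middle of the spectrum. If $\la_1 \ge \dots \ge \la_n$ are the adjacency eigenvalues of a graph, then its \emph{median eigenvalues} are $\la_{\lfloor (n+1)/2 \rfloor}$ and $\la_{\lceil (n+1)/2 \rceil}$.

According to a conjecture of Fowler and Pisanski~\cite{FP10}, only finitely many connected subcubic graphs have a median eigenvalue outside $[-1,1]$. One such graph is the point-line incidence graph of the Fano plane, known as the Heawood graph, where the medians are $\pm\sqrt2$. Guo and Mohar~\cite{GM14} showed that no smaller interval would do. Mohar proved the bound $\sqrt2$ for all subcubic graphs~\cite{M15}, and he settled the conjecture first for bipartite planar graphs~\cite{M13} and then for all bipartite graphs~\cite{M16}. A second proof of the bipartite case, due to Mohar and Tayfeh-Rezaie~\cite{MT15}, rests on the classification of graphs with least eigenvalue greater than $-2$~\cite{DC79}. After further partial results, such as those of Wang and Zhang~\cite{WZ24}, the conjecture was proved by Acharya, Jeter and Jiang~\cite{AJJ25}.

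\begin{theorem}[Acharya, Jeter and Jiang] \label{thm:main}
  If $G$ is a connected subcubic graph other than the Heawood graph, then both median eigenvalues of $G$ belong to $[-1,1]$.
\end{theorem}

Their proof is the only one we know of. It quotes~\cite{M16} for bipartite graphs. For the other graphs it runs two long case analyses, one for each end of the interval, which are nested up to seven levels deep and lead to more than sixty small graphs checked by computer.

The proof below treats both ends of the interval together and replaces the lists of graphs by a few explicit vectors. It includes the bipartite case, and it needs only elementary linear algebra. Being local, it also gives the second theorem of~\cite{AJJ25}, although with a smaller constant.

\begin{theorem}[Acharya, Jeter and Jiang] \label{thm:fraction}
  For some absolute constant $\eta > 0$, every connected subcubic graph of order $n$ satisfies $|\la_i| \le 1$ for all integers $i$ with $|i - (n+1)/2| \le \eta(n+1)/2$.
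\end{theorem}

\section{Proof ideas}

Fix a sign $\eps \in \{1,-1\}$. For a graph $G$ of order $n$ with adjacency matrix $A$, put $L = I - \eps A$, let $t_\eps(G)$ be the number of negative eigenvalues of $L$, and set
\[
  \delta_\eps(G) = n - 2t_\eps(G).
\]
Thus $t_\eps(G)$ counts the eigenvalues $\la$ of $G$ with $\eps\la > 1$, and Theorem~\ref{thm:main} asserts that $\delta_\eps(G) \ge 1$ for both signs. If $L$ is positive semidefinite on a subspace of dimension $k$, then $t_\eps(G) \le n-k$.

Following Mohar~\cite{M13,M16} and Acharya, Jeter and Jiang~\cite{AJJ25}, we get two such subspaces from the sides of a cut, and we try to enlarge one of them. Let $(X,Y)$ be a maximum cut of a subcubic graph. A vertex has at most one neighbor on its own side, since otherwise moving it across would enlarge the cut. We call this neighbor its \emph{partner}, and we call the vertex \emph{matched} or \emph{unmatched} according as it has a partner or not. Its other neighbors are its \emph{cross neighbors}. We identify the vertices with the standard basis vectors of $\mathbb{R}^{V(G)}$.

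\begin{definition}[Atoms]
  The \emph{atoms} of a side are its unmatched vertices together with one vector $u - \eps v$ for each pair of partners $u,v$ on that side.
\end{definition}

Exchanging $u$ and $v$ changes $u-\eps v$ at most by a sign, which never matters. Distinct atoms have disjoint supports, and the principal submatrix of $L$ on a side is $\sum \alpha\alpha\T$, summed over the atoms $\alpha$ of that side. In particular, $L$ is positive semidefinite on $\mathbb{R}^X$ and on $\mathbb{R}^Y$.

\begin{definition}[Gain, cost and certificates]
  Given a vector $x$ supported on one side, let $\partial x$ be the restriction of $Ax$ to the other side, so that $\partial v$ is the sum of the cross neighbors of a vertex $v$. Define
  \[
    \gain(x) = x\T L x = \sum_\alpha (\alpha\T x)^2,
    \qquad\text{and}\qquad
    \cost(x) = \sum_\alpha c_\alpha^2 \quad\text{if } \partial x = \sum_\alpha c_\alpha \alpha,
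  \]
  where $\alpha$ runs over the atoms. If $\partial x$ is not a linear combination of atoms, then $\cost(x) = \infty$. We call $x$ a \emph{certificate} if $x \ne 0$ and $\cost(x) \le \gain(x)$.
\end{definition}

\begin{lemma} \label{lem:key}
  If some maximum cut of a subcubic graph $G$ has a certificate, then $\delta_\eps(G) \ge 1$.
\end{lemma}

\begin{proof}
  Say the certificate $x$ is supported on $X$, and $\partial x = \sum c_\alpha\alpha$. Put
  \begin{equation} \label{eq:w}
    w = x + \eps\sum_\alpha c_\alpha \frac{\alpha}{\alpha\T\alpha}.
  \end{equation}
  The restriction of $Lw$ to $Y$ is $-\eps\,\partial x + \eps\sum c_\alpha\alpha = 0$, and so $w\T Lw = x\T Lw = \gain(x) - \cost(x) \ge 0$. Hence $L$ is positive semidefinite on $\mathbb{R}w \oplus \mathbb{R}^Y$, which gives $t_\eps(G) \le |X| - 1$. The subspace $\mathbb{R}^X$ gives $t_\eps(G) \le |Y|$. Add the two inequalities.
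\end{proof}

Certificates are supplied by the next two lemmas.

\begin{lemma} \label{lem:nonbip}
  For every non-bipartite subcubic graph $G$, if $\eps = 1$ or $G$ is triangle-free, then some maximum cut of $G$ has a certificate.
\end{lemma}

\begin{lemma} \label{lem:bip}
  For every connected bipartite subcubic graph other than the Heawood graph, the bipartition has a certificate.
\end{lemma}

When $\eps = -1$, triangles can be removed by induction. Deletion arguments of this kind are common in the subject; see, for instance,~\cite[Section~2]{CWZ26}.

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Lemmas~\ref{lem:nonbip} and~\ref{lem:bip}]
  We prove $\delta_\eps(G) \ge 1$ by induction on $n$. By the three lemmas, we may assume that $\eps = -1$ and that $G$ contains a triangle $T$. Let $S$ be the set of neighbors of $T$ outside $T$, and put $N = T \cup S$, so that $|N| \le 6$. The triangle is a component of $G-S$ with no eigenvalue below $-1$. By Cauchy interlacing, $t_{-1}(G) \le |S| + t_{-1}(G-N)$, that is,
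  \begin{equation} \label{eq:triangle}
    \delta_{-1}(G) \ge \delta_{-1}(G-N) + 6 - |N|.
  \end{equation}
  Since $G$ is connected, no component of $G-N$ is cubic. Each component therefore contributes at least $1$ to $\delta_{-1}(G-N)$ by induction, and we are done unless $N = V(G)$ and $n = 6$.

  In that case the edges between $T$ and $S$ form a perfect matching. If a vector $x$ has constant value $s$ on $S$ and sum $\sigma$ on $T$, then $x\T Lx \ge \sigma^2 + 2\sigma s + 3s^2 \ge 0$. These vectors form a space of dimension $4$, and so $t_{-1}(G) \le 2$.
\end{proof}

Section~\ref{sec:tools} describes maximum cuts that have no certificate. Lemma~\ref{lem:nonbip} is proved in Section~\ref{sec:nonbip}, where a single vector turns out to be a certificate unless one of two pentagons is present. Lemma~\ref{lem:bip} is proved in Section~\ref{sec:bip}, which completes the proof of Theorem~\ref{thm:main}. Section~\ref{sec:fraction} deduces Theorem~\ref{thm:fraction}.

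\section{Local tools} \label{sec:tools}

In this section and the next, we assume that $G$ is subcubic, that $\eps = 1$ if $G$ contains a triangle, and that \emph{no maximum cut of $G$ has a certificate}.

\begin{definition}[Links and tips]
  Given a maximum cut, a \emph{link} is an edge across the cut whose endpoints are both matched. A \emph{tip} is a matched vertex that lies on no link.
\end{definition}

\begin{lemma} \label{lem:basic}
  Every maximum cut has the following properties.
  \begin{enumerate}
    \item Every matched vertex has degree $3$ and lies on at most one link.
    \item Two partners are not both tips, nor are they linked to two vertices that are partners.
    \item Every unmatched vertex is adjacent to at most one tip.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (a) Let $a$ and $b$ be partners, and suppose that $b$ has at most one cross neighbor. If it has a matched one, say $c$, then moving $b$ and $c$ across adds two edges to the cut and removes at most one. Otherwise $b$ has gain $1$ and cost at most $1$. Both are impossible.

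  Suppose next that $bc$ and $bd$ are distinct links. Then $c$ and $d$ are partners, for otherwise moving $b,c,d$ across adds three edges to the cut and removes at most two. So $bcd$ is a triangle, and $\eps = 1$. Let $c'$ and $d'$ be the cross neighbors of $c$ and $d$ other than $b$. By the argument just given, each of them is either unmatched or equal to $a$. If both or neither are equal to $a$, then $c-d$ has gain $4$ and cost at most $2$. If, say, $c' = a \ne d'$, then $\partial(c-2d) = (a-b) - 2d'$, and so $c-2d$ has gain $9$ and cost $5$.

  (b) For partners $a$ and $b$, the vector $a-\eps b$ has gain $4$. In either of the excluded situations, $\partial(a - \eps b)$ is a sum of at most four signed atoms. An atom that occurs twice is a common neighbor of $a$ and $b$, in which case $\eps = 1$ and the two terms cancel. So the cost is at most $4$.

  (c) Two tips adjacent to the same unmatched vertex lie on the same side, and they are not partners by (b). Their difference has gain $2$ and cost at most $2$.
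\end{proof}

In particular, each endpoint of a link has exactly one unmatched neighbor. Let $bc$ be a link, let $a$ and $d$ be the partners of $b$ and $c$, and let $e$ and $f$ be the unmatched neighbors of $b$ and $c$, respectively. To \emph{flip} $bc$ is to move both $b$ and $c$ across; this operation is taken from~\cite{AJJ25}. The result is again a maximum cut. In it the pairs of partners $ab, cd$ are replaced by $be, cf$, and all other pairs are unchanged.

\begin{lemma} \label{lem:flip}
  With this notation, the following hold before the flip.
  \begin{enumerate}
    \item The vertex $f$ has degree $3$, is not adjacent to $e$, and has at most one matched neighbor outside $\{c,d\}$.
    \item No link disjoint from $\{a,b,c,d\}$ has an endpoint adjacent to $e$ or $f$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Apply Lemma~\ref{lem:basic} after the flip. Then $f$ is matched, so it has degree $3$. An edge $ef$ would link the partners $b,e$ to the partners $c,f$. A failure of either remaining assertion would put some vertex on two links.
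\end{proof}

\section{Certificates for non-bipartite graphs} \label{sec:nonbip}

\begin{proof}[Proof of Lemma~\ref{lem:nonbip}]
  We keep the assumptions of Section~\ref{sec:tools}, with $G$ non-bipartite, and derive a contradiction.

  \begin{claim}
    Some maximum cut has a tip.
  \end{claim}

  Take any maximum cut. As $G$ is not bipartite, there are partners $a$ and $b$. Suppose that neither is a tip, let $az$ and $bc$ be their links, and define $d,e,f$ as in Lemma~\ref{lem:flip}. By Lemma~\ref{lem:basic}(a,b), we have $z \notin \{c,d\}$. If $z \not\sim f$, then flipping $bc$ turns $z$ into a tip.

  It remains to exclude $z \sim f$. If $\eps = 1$, then $\partial(c-z) = b-a$, and so $c-z$ has gain $2$ and cost $1$. If $\eps = -1$, then $G$ is triangle-free, so $f \not\sim d$, and the third neighbor $k$ of $f$ is unmatched by Lemma~\ref{lem:flip}(a). Now $\partial(a+b-f) = a'+e-k$, where $a' \ne e$ is the unmatched neighbor of $a$. So $a+b-f$ has gain $5$ and cost at most $3$. This proves the claim.

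  \medskip

  Fix a maximum cut with a tip, and let $a$ be \emph{any} of its tips. The cross neighbors $a_1,a_2$ of $a$ are unmatched. By Lemma~\ref{lem:basic}(b), the partner $b$ of $a$ lies on a link $bc$. Define $d,e,f$ as in Lemma~\ref{lem:flip}. By part (a) of that lemma, we can name the neighbors of $f$ as $c,k,g$ in such a way that $k = d$ if $f \sim d$, and $k$ is unmatched otherwise.

  Suppose for a moment that $g$ is matched, with partner $h$; see Figure~\ref{fig:tip}. Then $g,h \notin \{c,d\}$. A link at $g$ or $h$ is disjoint from $\{a,b,c,d\}$, because $a$ is a tip and $bc$ is the only link at $b$. By Lemma~\ref{lem:flip}(b), it follows that $g$ is a tip. Hence $h$ lies on a link $hp$ with $p \notin \{a,b\}$. By Lemma~\ref{lem:flip}(b) again, the unmatched neighbor $q$ of $p$ is not $e$.

  \begin{figure}[t]
    \centering
    \begin{tikzpicture}[scale=1.1,
      m/.style={circle, draw, fill=black, inner sep=1.8pt},
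      u/.style={circle, draw, fill=white, inner sep=1.8pt}]
      \node[m, label=above:$a$] (a) at (0,1) {};
      \node[m, label=above:$b$] (b) at (1,1) {};
      \node[u, label=above:$f$] (f) at (4,1) {};
      \node[m, label=above:$p$] (p) at (6,1) {};
      \node[m] (pp) at (7,1) {};
      \node[u, label=below:$a_1$] (a1) at (-1,0) {};
      \node[u, label=below:$a_2$] (a2) at (0,0) {};
      \node[u, label=below:$e$] (e) at (1,0) {};
      \node[m, label=below:$c$] (c) at (2,0) {};
      \node[m, label=below:$d$] (d) at (3,0) {};
      \node[u, label=below:$k$] (k) at (4,0) {};
      \node[m, label=below:$g$] (g) at (5,0) {};
      \node[m, label=below:$h$] (h) at (6,0) {};
      \node[u, label=below:$q$] (q) at (7,0) {};
      \draw[line width=2pt] (a)--(b) (c)--(d) (g)--(h) (p)--(pp);
      \draw (a1)--(a) (a2)--(a) (e)--(b) (b)--(c) (c)--(f) (f)--(k) (f)--(g) (h)--(p) (p)--(q);
    \end{tikzpicture}
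    \caption{The vertices near a tip $a$ when $g$ is matched and $k \ne d$. Thick edges join partners. White vertices are unmatched, and some of them may coincide.} \label{fig:tip}
  \end{figure}

  To handle both possibilities for $g$ at once, put
  \[
    (\theta, \varphi, g^*) =
    \begin{cases}
      (0,\ f,\ g) & \text{if $g$ is unmatched},\\
      (1,\ f - \eps p,\ -\eps q) & \text{if $g$ is matched}.
    \end{cases}
  \]
  In both cases $g^*$ is, up to sign, an unmatched vertex other than $e$, and
  \[
    \partial a = a_1 + a_2, \qquad \partial b = c + e, \qquad \partial\varphi = c + k + g^* + \theta(g - \eps h),
  \]
  where terms multiplied by $\theta = 0$ are absent.

  \begin{claim}
    The vertex $k$ is unmatched.
  \end{claim}

  Otherwise $k = d$, so $cdf$ is a triangle and $\eps = 1$. The vector $x = a - 2b + \varphi$ has gain $10+\theta$, and
  \[
    \partial x = (d-c) + \theta(g-h) + (a_1 + a_2 + g^*) - 2e.
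  \]
  The vector $a_1+a_2+g^*$ has squared length at most $5$, and its coordinate at $e$ is nonnegative. Thus $\cost(x) \le 1 + \theta + 5 + 4$, and $x$ is a certificate. This proves the claim.

  \medskip

  Two kinds of pentagons now matter. Let $\mu(a)$ be the number of common neighbors of $a$ and $f$. Let $\nu(a) = 1$ if $g$ is matched and $q = k$, and let $\nu(a) = 0$ otherwise.

  \begin{claim} \label{claim:main}
    Every tip $a$ satisfies $\eps(\mu(a) - \nu(a)) > 0$.
  \end{claim}

  The vector $x = a - \eps b + \eps\varphi$ has gain $5+\theta$, and
  \[
    \partial x = \eps\theta(g - \eps h) + (a_1 + a_2 - \eps e + \eps k + \eps g^*).
  \]
  The last bracket is a sum of five signed unmatched vertices. Its squared length is $5$, plus $2$ for each pair that coincide with equal signs, minus $2$ for each pair that coincide with opposite signs. Since $a_1 \ne a_2$, $k \ne g$, and $e$ differs from $k$, $g$ and $q$, only the following coincidences can occur.
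  \begin{center}
    \begin{tabular}{l|cccc}
      coincidence & $a_i = e$ & $a_i = q$ & $a_i \in \{k,g\}$ & $k = q$ \\ \hline
      contribution & $-2\eps$ & $-2$ & $2\eps$ & $-2\eps$
    \end{tabular}
  \end{center}
  The first one makes $abe$ a triangle, so its contribution is $-2$. Therefore
  \[
    0 < \cost(x) - \gain(x) \le 2\eps(\mu(a) - \nu(a)),
  \]
  as claimed. We finish according to the sign.

  \medskip\noindent\emph{Case $\eps = -1$.}
  By Claim~\ref{claim:main}, every tip has $\mu = 0$ and $\nu = 1$. In particular $g$ is a tip and $q = k$. For the tip $g$, the roles of $b,c,f$ are played by $h,p,q$. But $f$ is a common neighbor of $g$ and $q$, and so $\mu(g) \ge 1$, a contradiction.

  \medskip\noindent\emph{Case $\eps = 1$.}
  By Claim~\ref{claim:main}, the vertices $a$ and $f$ have a common neighbor, which is unmatched. We may assume that it is $k$, exchanging the names $k$ and $g$ if both are unmatched. The vector $c-k$ has gain $2$, and
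  \[
    \partial(c-k) = (b-a) - u,
  \]
  where $u$ is the third neighbor of $k$, omitted if there is none. As $c-k$ is not a certificate, $u$ exists and has a partner $v$. Since $k \ne e$, we have $u \ne b$, and hence $u,v \notin \{a,b\}$.

  Suppose that $u$ or $v$ is linked to a vertex $r \ne d$, and let $r'$ be the unmatched neighbor of $r$. Then $r \ne c$ as well, so $c-k+r$ has gain $3$. Its image under $\partial$ is $(b-a)+r'$ or $(b-a)+(v-u)+r'$, so it is a certificate.

  Thus every link at $u$ or $v$ ends at $d$. In particular, $p \notin \{u,v\}$ if $\theta = 1$, because $h \ne d$. By Lemma~\ref{lem:basic}(c) applied to $k$, the vertex $u$ is not a tip, and so $\partial u = k+d$. Then $\varphi - u$ has gain $2+\theta$, and
  \[
    \partial(\varphi - u) = (c-d) + g^* + \theta(g-h)
  \]
  shows that its cost is also $2+\theta$, a contradiction.
\end{proof}

\section{Certificates for bipartite graphs} \label{sec:bip}

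We use the Gram matrix of Mohar and Tayfeh-Rezaie~\cite{MT15}, and our treatment of a vertex of degree $2$ starts as theirs does. In place of the classification theorem that they invoke, we use a determinant argument suggested by the root system method of Cameron, Goethals, Seidel and Shult~\cite{CGSS76}.

\begin{proof}[Proof of Lemma~\ref{lem:bip}]
  Suppose that the bipartition has no certificate. All vertices are unmatched, so $\cost(x) - \gain(x) = x\T(A^2-I)x$. Hence $\langle x,y\rangle = x\T(A^2-I)y$ is an inner product on each of $\mathbb{R}^X$ and $\mathbb{R}^Y$. Lengths and orthogonality in this proof refer to it.

  We have $\langle u,u\rangle = \deg u - 1$, so all degrees are at least $2$. For distinct vertices $u,v$ on one side, $\langle u,v\rangle$ is their number of common neighbors. From $\langle u-v,u-v\rangle > 0$ we see that this number is at most $1$, and that it is $0$ when both degrees are $2$. We shall also use the fact that two linearly independent unit vectors with an integer inner product are orthogonal.

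  \begin{claim} \label{claim:cubic}
    Every vertex has degree $3$.
  \end{claim}

  Suppose that $a$ has only two neighbors $\ell$ and $m$. Fix a neighbor $u \ne a$ of $\ell$, and let $v \ne a$ be any neighbor of $m$. Then $u$ and $v$ are distinct and of degree $3$. So $u-a$ and $v-a$ are unit vectors, and hence orthogonal, which means that $\langle u,v\rangle = 1$. Let $j$ be the common neighbor of $u$ and $v$. As there are no $4$-cycles, $j \notin \{\ell,m\}$, and a third neighbor $z$ of $j$ would satisfy $\langle z,a\rangle = 0$. It would then have inner product $1$ with both $u-a$ and $v-a$, and $\langle z,z\rangle \le 2$ would force $z = (u-a)+(v-a)$, which is absurd.

  So $j$ has degree $2$. It shares the neighbor $v$ with $m$, so $m$ has degree $3$. The two choices of $v$ now give two vertices $j$ of degree $2$ with the common neighbor $u$, a contradiction.

  \medskip

  Call the vertices of $X$ \emph{points} and those of $Y$ \emph{lines}. Two distinct points are \emph{collinear} if they have a common neighbor. Each point is collinear with six others, which the three lines through it divide into collinear pairs.

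  \begin{claim} \label{claim:diamond}
    If $a$ and $b$ are collinear, and two other points $p$ and $q$ are each collinear with both $a$ and $b$, then $p$ and $q$ are collinear.
  \end{claim}

  Suppose not. In suitable orthonormal coordinates on their span $W$,
  \[
    a = (1,1,0,0), \quad b = (1,0,1,0), \quad p = (1,0,0,1), \quad q = (1,0,0,-1),
  \]
  and their Gram determinant is $4$. Let $Z$ be the set of the remaining points collinear with at least one of these four. Write $z \in Z$ as $z'+z''$ with $z' \in W$ and $z'' \perp W$. The vectors $z''$ are linearly independent, so $0 < \langle z',z'\rangle < 2$. Since the inner products of $z'$ with $a,b,p,q$ lie in $\{0,1\}$, either $z'$ is an integer unit vector or $z' = \frac12(1,\pm1,\pm1,\pm1)$. In both cases $z''$ is a unit vector.

  Each of $p,q$ is collinear with four points of $Z$, and each of $a,b$ with three. A point $z \in Z$ collinear with both $p$ and $q$ has $z' = (1,0,0,0)$, so it is collinear with $a$. There are thus at most three such points. Consequently $|Z| \ge 5$, and some $z'$ is not an integer vector.

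  Divide $Z$ into three classes: $z'$ is an integer vector, or a half-integer vector with an even number of minus signs, or one with an odd number. For distinct $y,z \in Z$, the number
  \[
    \langle y'',z''\rangle = \langle y,z\rangle - \langle y',z'\rangle
  \]
  is an integer exactly when $y$ and $z$ are in the same class. So it is zero exactly in that case.

  If $z_1,z_2 \in Z$ lie in different classes, extend them to distinct points $z_1,\dots,z_5$ of $Z$. Each unit vector $z_i''$ with $i \ge 2$ fails to be orthogonal to an earlier one, so its distance from the span of the earlier ones is less than $1$. The Gram determinants of $a,b,p,q,z_1,\dots,z_i$ for $i = 1,\dots,5$ are then five strictly decreasing positive integers starting at $4$, which is impossible.

  Hence $Z$ is a single half-integer class, and two of its points $y,z$ are collinear only if $y' = z'$. Exchanging $p$ and $q$ negates the last coordinate, so we may assume that the class is the even one. Among $a,b,p,q$, a point of $Z$ is then collinear with exactly
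  \[
    \{p\}, \quad \{p,a,b\}, \quad \{q,a\} \quad\text{or}\quad \{q,b\}.
  \]
  The numbers $n_1,\dots,n_4$ of points of these four kinds satisfy $n_1+n_2 = n_3+n_4 = 4$ and $n_2+n_3 = n_2+n_4 = 3$, and so $n_1 = 3$. The three points of the first kind are not collinear with $a$, with $b$, or with any point of another kind. So the lines through $p$ must pair them among themselves, a contradiction. This proves the claim.

  \medskip

  Now take collinear points $u$ and $v$. Choose points $u_1,u_2 \ne u$, one on each of the other two lines through $u$, and choose $v_1,v_2$ likewise for $v$. Among these points there are three that are pairwise collinear but not on one line. Indeed, otherwise the six points are distinct, $\langle u_1,u_2\rangle = \langle v_1,v_2\rangle = \langle u_i,v\rangle = \langle v_i,u\rangle = 0$, and the nonzero vector
  \[
    x = (2u - u_1 - u_2) - (2v - v_1 - v_2)
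  \]
  has $\langle x,x\rangle = -2\langle u_1+u_2, v_1+v_2\rangle \le 0$.

  Extend these three points to a maximal set $K$ of pairwise collinear points. By Claim~\ref{claim:diamond} and maximality, a line through two points of $K$ has its third point in $K$. So $K$ contains a line and a point off it, and the three lines joining them give $|K| = 7$. Every point of $K$ then has all three of its lines inside $K$. These seven points and their lines form the Fano plane, and since $G$ is connected, $G$ is the Heawood graph.
\end{proof}

\section{Positive fraction} \label{sec:fraction}

As in~\cite{M16,AJJ25}, we add up improvements made far apart from one another.

\begin{lemma} \label{lem:local}
  Let $G$ be a connected subcubic graph of order $n$ other than the Heawood graph. If $\eps = 1$ or $G$ is triangle-free, then $\delta_\eps(G) \ge 2^{-102}n$.
\end{lemma}

\begin{proof}
  Fix a maximum cut. We first observe that for every vertex $v$, some maximum cut agrees with the fixed one outside the ball of radius $40$ around $v$ and has a certificate supported in that ball.

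  If a matched vertex lies within distance $20$ of $v$, start the proof of Lemma~\ref{lem:nonbip} with that vertex as $a$. The proof finds a tip within distance $1$, passes at most once to a tip $g$ at most $4$ steps further, and names only vertices within distance $7$ of these tips. Lemmas~\ref{lem:basic} and~\ref{lem:flip} are applied only at named vertices, and their proofs use flips and vectors at most $2$ steps further away. So the absence of certificates is invoked only for cuts and vectors of the required kind.

  If no vertex within distance $20$ of $v$ is matched, restrict the inner product in the proof of Lemma~\ref{lem:bip} to vectors supported within distance $19$ of $v$, and take $v$ as one of the two collinear points in its last step. That step needs Claim~\ref{claim:diamond} only within distance $8$ of $v$, hence Claim~\ref{claim:cubic} only within distance $10$, and hence vectors supported within distance $14$. This proves the observation.

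  Choose a maximal set of vertices at pairwise distances greater than $100$. Its size $k$ is at least $2^{-102}n$. Make the $k$ corresponding changes to the cut simultaneously. No edge meets two of the balls, so the result $(X,Y)$ is a maximum cut. Whether a vector is a certificate depends only on the cut within distance $2$ of its support, so all $k$ certificates survive. Say $k_X$ of them lie on $X$ and $k_Y$ on $Y$. Their vectors~\eqref{eq:w} have supports at pairwise distances greater than $1$, and so are mutually orthogonal with respect to $L$. The proof of Lemma~\ref{lem:key} now gives $t_\eps(G) \le |X| - k_X$ and $t_\eps(G) \le |Y| - k_Y$. Thus $\delta_\eps(G) \ge k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fraction}]
  Take $\eta = 2^{-108}$. For the Heawood graph no integer $i$ qualifies. For any other $G$ it suffices to show that $\delta_\eps(G) \ge \eta n$ for both signs, because then $t_\eps(G) \le (1-\eta)n/2 < \min(i, n+1-i)$. Lemma~\ref{lem:local} handles $\eps = 1$, so let $\eps = -1$ and $\delta = \delta_{-1}(G)$. Note that no subgraph of $G$ is the Heawood graph.

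  Repeatedly delete a set $N$ consisting of a triangle and its remaining neighbors, until no triangle is left. Call a deleted set \emph{full} if it has six vertices, and let $R$ be the set of vertices of $G$ that lie in no full set. Applying~\eqref{eq:triangle} at each step, and Lemma~\ref{lem:local} to each component of what is left, we get $\delta \ge 2^{-102}|R|$.

  There are $(n-|R|)/6$ full sets. At most $3|R|$ of them have a neighbor in $R$, and each is adjacent to at most six others. We can therefore select at least $(n-19|R|)/42$ full sets that are adjacent neither to one another nor to $R$. Delete all the other full sets from $G$. The triangle of a full set has all its neighbors in $G$ inside that set, so by~\eqref{eq:triangle} these deletions do not increase $\delta_{-1}$. The selected sets become components, and Theorem~\ref{thm:main} gives $\delta \ge (n-19|R|)/42$. Altogether, $n \le 42\delta + 19\cdot 2^{102}\delta \le 2^{108}\delta$.
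\end{proof}

\section{Further remarks}

Many of our certificates correspond to tail reducers in~\cite{AJJ25}. For example, when $g$ is unmatched and no vertices coincide, the vector in Claim~\ref{claim:main} extends to an eigenvector, with eigenvalue $\eps$, of a ten-vertex tree that appears in both of their lists. The saving has three sources. A single vector covers almost all the ways in which vertices can coincide. The correction $f - \eps p$ deals with a matched neighbor of $f$ without following a chain of links to its end. Finally, the induction removes triangles for the one sign where they raise the cost.

Acharya, Jiang and Zhang~\cite{AJZ26} conjecture an analogue of Theorem~\ref{thm:main} for maximum degree $4$, with the bound $\sqrt2$ and with the incidence graph of the projective plane of order $3$ as the only connected exception. Our argument does not extend to it directly, because a side of a maximum cut may then contain cycles and need not give a positive semidefinite block.

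\end{document}
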